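\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}

\newcommand{\bits}{\{-1,1\}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{Sign Changes Determine Unbounded-Error Complexity\\ Up to One Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players hold subsets of $[n]$ and wish to evaluate a predicate $D$ on the size of their intersection. Sherstov (FOCS 2008) proved that if $D$ changes sign $k$ times, then the unbounded-error communication complexity of this problem lies between $\Omega(k/\log^5 n)$ and $O(k\log n)$.

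We find the optimal bounds in terms of $k$ and $n$. The complexity lies between $\Omega(k/\log(2n/k))$ and $O(k\log(2n/k))$, and both extremes occur for every $k\ge\log^2 n$. We also give a formula in the positions of the sign changes that determines the complexity of each individual predicate, up to a factor of $O(\log\log n)$ and an additive $O(\log n)$.

The same method applies to predicates of the rank of $A+B$, where the players hold $n\times n$ matrices $A$ and $B$ over a finite field. Here we determine the complexity of every predicate up to a constant factor and an additive $O(\log n)$.
\end{abstract}

\section{Introduction}

In the unbounded-error model of Paturi and Simon~\cite{PS86}, two players with private randomness must compute a function $F(x,y)$, and they need only be right more often than wrong on each input. The advantage over guessing may be arbitrarily small. As a result, the usual lower bound methods for randomized communication, such as discrepancy, do not apply.

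The model has an exact algebraic description. The \emph{sign-rank} $\sr(M)$ of a matrix $M$ with entries in $\bits$ is the least rank of a real matrix whose entries are nonzero and have the signs prescribed by $M$. The cost of an optimal protocol is the logarithm of the sign-rank of the communication matrix, up to an additive constant~\cite{PS86}. In learning theory, sign-rank is the least dimension in which a concept class can be realized by halfspaces. Lower bounds on sign-rank also give lower bounds for depth-two threshold circuits~\cite{FKL01}.

A standard test of our understanding of a communication model is the family of \emph{symmetric functions}
\[
(x,y)\mapsto D(|x\wedge y|),\qquad x,y\in\{0,1\}^n,\qquad D\colon\{0,\dots,n\}\to\bits.
\]
It contains disjointness, inner product modulo~2, and all thresholds on the intersection size. Write $M_D$ for the communication matrix and $U(D)$ for the unbounded-error complexity. We record the \emph{sign changes} of $D$ as half-integers:
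\[
T(D)=\{t-\tfrac12 : 1\le t\le n,\ D(t)\ne D(t-1)\}.
\]
Sherstov~\cite{She11a} proved that a predicate with $k=|T(D)|$ sign changes satisfies
\begin{equation}\label{eq:sherstov}
\Omega(k/\log^5 n)\le U(D)\le O(k\log n).
\end{equation}

\subsection{Our Results}

The two sides of~\eqref{eq:sherstov} differ by a factor of $\log^6 n$, and the lower bound says nothing when $k\le\log^5 n$. We are not aware of a published improvement for general predicates. This leaves the following question.

\begin{question}\label{q:main}
How small, and how large, can $U(D)$ be when $D$ has $k$ sign changes? How does $U(D)$ depend on where the changes occur?
\end{question}

Our main theorem answers the first part. In particular, it shows that the natural guess $U(D)=\Omega(k)$ is false.

\begin{theorem}\label{thm:main}
Every predicate $D$ with $k\ge1$ sign changes satisfies
\[
\Omega\!\left(\frac{k}{\log(2n/k)}\right)\le U(D)\le O\big(k\log(2n/k)\big).
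\]
For each $1\le k\le n$, some predicate with $k$ sign changes meets the upper bound up to a constant factor. If $k\ge\log^2 n$, then some predicate with $k$ sign changes meets the lower bound up to a constant factor.
\end{theorem}

For the second part, associate with each $t\in\{0,\dots,n\}$ the sign changes whose distance from $n$ is comparable to that of $t$:
\[
T_t=\{s\in T(D) : (n-t)/2\le n-s\le 2(n-t)\}.
\]
Then define
\begin{equation}\label{eq:phi}
\Phi(D)=\max_{0\le t\le n}\ \sum_{s\in T_t}\log\frac{2(n-t)}{|s-t|}.
\end{equation}
Each summand is at least~$1$, and it is large when $s$ is close to $t$.

\begin{theorem}\label{thm:instance}
Every predicate $D$ satisfies
\[
\Omega\!\left(\frac{\Phi(D)}{\log\log(4n)}\right)\le U(D)\le 2\Phi(D)+3\log n+O(1).
\]
Moreover, for each fixed $\eps\in(0,1)$, the lower bound improves to $\Omega(\Phi(D))$ if $D$ has no sign change strictly between $n^{1-\eps}$ and $\eps n$.
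\end{theorem}

For example, $k$ evenly spaced sign changes in $[n/4,n/2]$ cost $\Theta(k+\log n)$, whereas $k$ adjacent ones in that interval cost $\Theta(k\log(2n/k))$. Theorem~\ref{thm:instance} falls short of a complete answer to the second part of Question~\ref{q:main}: we do not know whether the factor $\log\log(4n)$ can be removed for all predicates.

The upper bound comes from a representation with a large margin. This gives a consequence for learning.

\begin{corollary}\label{cor:margin}
If the concept class $\{x\mapsto D(|x\wedge y|) : y\in\{0,1\}^n\}$ can be realized by homogeneous halfspaces in dimension $d$, then it can be realized with margin at least $(n+1)^{-1}(2d)^{-O(\log\log(4n))}$.
\end{corollary}

For general concept classes on $n$ bits, polynomial dimension is compatible with the best margin being $2^{-n^{\Omega(1)}}$~\cite{BVW07,She08}.

Our last result concerns the analogous problem in linear algebra. The players hold $A,B\in\F_q^{n\times n}$ and wish to compute $D(\rk(A+B))$. Let $R_D$ be the communication matrix, and put $\Gamma(D)=\sum_{s\in T(D)}(s-\frac12)$.

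\begin{theorem}\label{thm:rank}
For every prime power $q$ and every predicate $D$ with $k\ge 1$ sign changes,
\[
\Omega\big(q^{\Gamma(D)}\big)\le\sr(R_D)\le O\big(16^k\,q^{2\Gamma(D)+2k}\,n^2\log q\big),
\]
with absolute implied constants. Hence, if $\Gamma(D)\ge1$, the unbounded-error complexity is $\Omega(\Gamma(D)\log q)$ and $O(\Gamma(D)\log q+\log n)$.
\end{theorem}

The only nonconstant predicates with $\Gamma(D)=0$ give the equality function and its negation, which have constant cost. The theorem shows, for instance, that testing singularity costs $\Theta(n\log q)$ for $n\ge2$, while computing the parity of the rank costs $\Theta(n^2\log q)$.

\subsection{Our Techniques}

Forster's method~\cite{For02,FKL01} bounds $\sr(M)$ from below using a matrix that has the signs of $M$, has small spectral norm, and has no small entries. Sherstov~\cite{She11a} and Razborov and Sherstov~\cite{RS10} obtain such matrices from \emph{smooth dual witnesses}. These are functions that agree in sign with the target, are orthogonal to polynomials of low degree, and have substantial mass on all or most inputs.

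Bun, Mande and Thaler~\cite{BMT19} construct a smooth witness as a weighted sum of sparse witnesses, each anchored at one point. We use this technique with the following sparse witnesses. Given a point $t$, we take $t$ together with one integer next to each sign change of $D$. The predicate alternates on these points, so the coefficients of the corresponding divided difference agree in sign with $D$. This works for every arrangement of the sign changes.

A direct use of these witnesses would be wasteful, because the mass at $t$ can be a tiny fraction of the total mass. We therefore never compare the two. We scale the witness anchored at $t$ to have exactly the mass required there, and bound its Fourier coefficients as divided differences of Krawtchouk polynomials. Each sign change then contributes its own factor to the sign-rank bound, and this factor depends on its distance from the typical intersection size. For rank predicates we take divided differences in the variable $q^{-\rk}$, and the same calculation applies.

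\section{Preliminaries}

Logarithms are base~2. We count the output bit as part of the cost of a protocol, so all costs are at least~$1$. The spectral norm of a matrix $\Psi$ is $\|\Psi\|$.

\begin{theorem}[\cite{PS86}]\label{thm:ps}
The unbounded-error complexity of a function with communication matrix $M$ is $\log\sr(M)\pm O(1)$. In particular, it is $\Theta(1+\log\sr(M))$.
\end{theorem}

\begin{theorem}[\cite{For02,FKL01}]\label{thm:forster}
Let $M\in\bits^{X\times Y}$ and $\Psi\in\R^{X\times Y}$ satisfy $M_{xy}\Psi_{xy}\ge1$ for all $x,y$. Then $\sr(M)\ge\sqrt{|X||Y|}/\|\Psi\|$.
\end{theorem}

For $\phi\colon\{0,1\}^N\to\R$, the Fourier coefficients are $\hat\phi(S)=\E_z[\phi(z)(-1)^{\sum_{i\in S}z_i}]$. The \emph{pattern matrix} of $\phi$ with block size $m\ge2$ has rows $u\in X=\{0,1\}^{N\times m}$, columns $(j,w)\in Y=[m]^N\times\{0,1\}^N$, and entries $\phi(u_{1,j_1}\oplus w_1,\dots,u_{N,j_N}\oplus w_N)$.

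\begin{theorem}[{\cite[Theorem 4.3]{She11b}}]\label{thm:pattern}
The spectral norm of this matrix is $\sqrt{|X||Y|}\cdot\max_S|\hat\phi(S)|\,m^{-|S|/2}$.
\end{theorem}

We say that $M$ \emph{has margin $\gamma$} if there are real vectors $u_x,v_y$ of norm at most~$1$ with $M_{xy}\langle u_x,v_y\rangle\ge\gamma$ for all $x,y$. Random projection gives the following bound.

\begin{theorem}[\cite{AV06,BES02}]\label{thm:jl}
If $M\in\bits^{X\times Y}$ has margin $\gamma>0$, then $\sr(M)=O(\gamma^{-2}\log(2|X||Y|))$.
\end{theorem}

\begin{claim}\label{claim:tensor}
Let $g(x,y)=\langle u_x,v_y\rangle$, where $\|u_x\|^2,\|v_y\|^2\le\rho$, and let $\Theta\subset[0,\rho]$ be finite. Suppose that $\prod_{\theta\in\Theta}|g(x,y)-\theta|/(2\rho)\ge\gamma>0$ for all $x,y$. Then the sign matrix of $\prod_{\theta\in\Theta}(g-\theta)$ has margin $\gamma$.
\end{claim}

\begin{proof}
The vectors $(u_x,\sqrt\theta)/\sqrt{2\rho}$ and $(v_y,-\sqrt\theta)/\sqrt{2\rho}$ have norm at most~$1$ and inner product $(g(x,y)-\theta)/(2\rho)$. Take tensor products over $\theta\in\Theta$.
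\end{proof}

Finally, fix a strictly monotone sequence of reals $\xi_0,\dots,\xi_N$. For $g\colon\{0,\dots,N\}\to\R$ and $I\subseteq\{0,\dots,N\}$, the \emph{divided difference} of $g$ on $I$ is
\[
g[I]=\sum_{i\in I}\frac{g(i)}{\prod_{j\in I\setminus\{i\}}(\xi_i-\xi_j)}.
\]
We write $|g|_r=\max_{|I|=r+1}|g[I]|$, and $\Delta g(t)=g(t+1)-g(t)$. We need two classical facts, whose proofs are recalled in Appendix~\ref{app:dd}.

\begin{claim}\label{claim:dd}
Let $1\le r\le N$.
\begin{enumerate}
\item If $\xi_t=t$ for all $t$, then $|g|_r\le\max_{0\le t\le N-r}|\Delta^r g(t)|/r!$.
\item If $g(t)=\xi_t^{\,p}$ for an integer $p\ge0$ and $|I|=r+1$, then $g[I]$ is the sum of all monomials of degree $p-r$ in $(\xi_i)_{i\in I}$. It is zero if $p<r$.
\end{enumerate}
\end{claim}

\section{A Smooth Dual Witness for Every Predicate}\label{s:witness}

All of our lower bounds rest on the next theorem, which we prove in Section~\ref{s:proof}. For an integer $t$ and a half-integer $s$, let $s^{(t)}$ be the integer adjacent to $s$ on the side away from $t$. That is, $s^{(t)}=s+\frac12$ if $s>t$, and $s^{(t)}=s-\frac12$ if $s<t$.

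\begin{theorem}\label{thm:witness}
Let $\xi_0,\dots,\xi_N$ be strictly monotone, let $D\colon\{0,\dots,N\}\to\bits$ have $r\ge1$ sign changes, and let $b$ be a probability distribution on $\{0,\dots,N\}$. There is a function $\lambda\colon\{0,\dots,N\}\to\R$ with the following properties.
\begin{itemize}
\item For every $t$,
\begin{equation}\label{eq:smooth}
D(t)\lambda(t)\ge b(t).
\end{equation}
\item For every $g\colon\{0,\dots,N\}\to\R$,
\begin{equation}\label{eq:corr}
\Big|\sum_t\lambda(t)g(t)\Big|\le|g|_r\cdot\E_{t\sim b}\prod_{s\in T(D)}|\xi_t-\xi_{s^{(t)}}|.
\end{equation}
\end{itemize}
\end{theorem}

We first turn this witness into a bound on $\sr(M_D)$ that depends on the sign changes inside one window. For the rest of this section, $T=T(D)$.

\begin{theorem}\label{thm:window}
Let $m\ge4$, $N\ge1$ and $\alpha\ge0$ be integers with $\alpha+2mN\le n$. Put $S=T\cap(\alpha,\alpha+N)$, $r=|S|$ and $c=\alpha+N/2$. Then
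\begin{equation}\label{eq:window}
\log\sr(M_D)\ \ge\ \sum_{s\in S}\log\frac{\sqrt m\,N}{4e\,(|c-s|+\sqrt{rN})}\ \ge\ r\log\frac{\sqrt m}{6e}.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $r\ge1$. The second inequality holds because $|c-s|\le N/2$ and $r\le N$.

The pattern matrix of $z\mapsto D(\alpha+|z|)$ with block size $m$ is a submatrix of $M_D$. To see this, let the first player write down each bit $u_{i,j}$ and its negation, using $2mN$ coordinates. For each $i$, the second player places a single~$1$: opposite $u_{i,j_i}$ if $w_i=0$, and opposite its negation if $w_i=1$. Both players set $\alpha$ further coordinates to~$1$ and the remaining ones to~$0$.

Apply Theorem~\ref{thm:witness} to the predicate $t\mapsto D(\alpha+t)$ on $\{0,\dots,N\}$, with $\xi_t=t$ and $b(t)=\binom Nt2^{-N}$. Define $\phi(z)=\lambda(|z|)/b(|z|)$. By~\eqref{eq:smooth}, we have $D(\alpha+|z|)\phi(z)\ge1$ for all $z$. By symmetry, each Fourier coefficient of $\phi$ on a set of size $\ell$ equals $\sum_t\lambda(t)\kappa_\ell(t)$, where
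\[
\kappa_\ell(t)=\E_V\,(-1)^{|V\cap[t]|}
\]
and $V$ is a uniformly random $\ell$-subset of $[N]$. Theorems~\ref{thm:forster} and~\ref{thm:pattern}, together with~\eqref{eq:corr}, give
\begin{equation}\label{eq:twofactors}
\frac1{\sr(M_D)}\le\Big(\max_\ell\ m^{-\ell/2}|\kappa_\ell|_r\Big)\cdot\E_{t\sim b}\prod_{s\in S}\big(|\alpha+t-s|+\tfrac12\big).
\end{equation}

We bound the two factors in turn. The distribution of $V$ is invariant under permutations, so expanding the product below shows that
\[
\Delta^r\kappa_\ell(t)=\E_V\Big[(-1)^{|V\cap[t]|}\prod_{i=1}^r\big((-1)^{|V\cap\{t+i\}|}-1\big)\Big].
\]
The product equals $(-2)^r$ if $t+1,\dots,t+r$ all lie in $V$, and vanishes otherwise. Hence $|\Delta^r\kappa_\ell(t)|\le2^r\binom\ell r/\binom Nr$. Since $r!\binom Nr\ge(N/e)^r$, Claim~\ref{claim:dd} gives $|\kappa_\ell|_r\le(2e/N)^r\binom\ell r$. This is zero for $\ell<r$. For $\ell\ge r$ we have $m^{-\ell/2}\binom\ell r\le(2/\sqrt m)^\ell\le(2/\sqrt m)^r$. The first factor in~\eqref{eq:twofactors} is therefore at most $(4e/(\sqrt m\,N))^r$.

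Khintchine's inequality gives $(\E_{t\sim b}|t-N/2|^r)^{1/r}\le\sqrt{rN}/2$. Also, $\frac12\le\sqrt{rN}/2$. By the inequalities of H\"older and Minkowski, the second factor in~\eqref{eq:twofactors} is at most $\prod_{s\in S}(|c-s|+\sqrt{rN})$.
\end{proof}

Put $L=1+\log\sr(M_D)$, so that $U(D)=\Theta(L)$, and fix $m_0=2^{12}$. Since $\sqrt{m_0}/(6e)\ge2$, every window admissible for $m=m_0$ contains at most $L$ sign changes. The next three claims come from different choices of window. The first counts sign changes in an interval that is not too close to $n$.

\begin{claim}\label{claim:count}
Let $0\le a\le a'\le n$ be reals with $a'-a\le3(n-a')$. Then $|T\cap[a,a']|=O(L)$.
\end{claim}

\begin{proof}
Let $N=\lfloor(n-a')/(2m_0)\rfloor$. If $N=0$, the interval has length less than $6m_0$. Otherwise $N\ge(n-a')/(4m_0)$. The half-integers in $[a,a']$ are then covered by the windows $(\alpha,\alpha+N)$ with $\alpha=\lfloor a\rfloor+iN\le a'$ and $i\ge0$. There are at most $12m_0+2$ of these, and each satisfies $\alpha+2m_0N\le n$.
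\end{proof}

The second claim shows that sign changes near~$0$ are more expensive, because they leave room for larger blocks.

\begin{claim}\label{claim:low}
If $\frac12\le W\le\frac{3n}4$, then $|T\cap[0,W]|\cdot\log(2n/W)=O(L)$.
\end{claim}

\begin{proof}
Let $N=\lceil W\rceil\le2W$ and $m=\lfloor n/(2N)\rfloor$. If $m<m_0$, then $n/W=O(1)$ and Claim~\ref{claim:count} applies. Otherwise $\log(\sqrt m/(6e))\ge\frac17\log m$ and $2n/W\le8(m+1)\le m^2$. The claim follows from Theorem~\ref{thm:window} with $\alpha=0$.
\end{proof}

The third claim accounts for sign changes that cluster around a point.

\begin{claim}\label{claim:cluster}
Let $t$ and $h$ be integers with $1\le h\le t$ and $4m_0h\le n-t$. Then
\[
\sum_{s\in T:\ |s-t|<h}\log\frac h{|s-t|}\le6L.
\]
\end{claim}

\begin{proof}
Use Theorem~\ref{thm:window} with $m=m_0$, $N=2h$ and $\alpha=t-h$. Let $\delta_1\le\dots\le\delta_r$ be the distances from $t$ to the sign changes in the window, and recall that $r\le L$. Sign changes are distinct half-integers, so $\delta_j\ge j/4$. Putting $\delta_j'=\max(\delta_j,r)$, we obtain
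\[
\sum_{j=1}^r\log\frac{\delta_j'}{\delta_j}\le\sum_{j=1}^r\log\frac{4r}j\le r\log(4e)\le4L.
\]
Furthermore, $\delta_j+\sqrt{rN}\le2\sqrt{\delta_j'N}$ and $\sqrt{m_0}\ge8e$. Thus~\eqref{eq:window} gives $\sum_j\log(N/\delta_j')\le2L$. Adding the two estimates proves the claim.
\end{proof}

We can now prove the results on symmetric functions.

\begin{proof}[Proof of Theorem~\ref{thm:instance}]
\emph{Upper bound.} Write $\bar x,\bar y$ for the bitwise complements of $x,y$. Consider the block of $M_D$ on which $|\bar x|=i$ and $|\bar y|=j$, and let $\rho=\max(i,j)$. If $\rho=0$, the block is a single entry and has margin~$1$. Otherwise, put $g=\langle\bar x,\bar y\rangle$. The intersection size is
\[
t=n-i-j+g\in[n-i-j,\ n-\rho],
\]
so $\rho\le n-t\le2\rho$.

Let $S=T\cap(n-i-j,\,n-\rho)$, and for $s\in S$ put $\theta_s=s-(n-i-j)\in[0,\rho]$. Up to a global sign, the block is the sign matrix of $\prod_{s\in S}(g-\theta_s)$. Every $s\in S$ satisfies $\rho<n-s<2\rho$, so $S\subseteq T_t$. Therefore
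\[
\prod_{s\in S}\frac{|g-\theta_s|}{2\rho}\ge\prod_{s\in S}\frac{|t-s|}{2(n-t)}\ge2^{-\Phi(D)}.
\]
By Claim~\ref{claim:tensor}, the block has margin $2^{-\Phi(D)}$.

Place the vectors for different blocks in orthogonal subspaces. Each row and each column meets $n+1$ blocks, so
\begin{equation}\label{eq:margin}
M_D\text{ has margin }2^{-\Phi(D)}/(n+1).
\end{equation}
Theorem~\ref{thm:jl} now gives $\sr(M_D)=O(n^34^{\Phi(D)})$.

\emph{Lower bound.} Let $t$ attain the maximum in~\eqref{eq:phi}, and put $u=n-t$. We may assume that $u\ge1$. Claim~\ref{claim:count}, applied to $[\max(0,n-2u),\,n-u/2]$, shows that $|T_t|=O(L)$. Define
\[
v=\min(t,u),\qquad h=\lfloor v/(4m_0)\rfloor,\qquad h'=\max(h,\tfrac12),
\]
and note that $h'\ge v/(8m_0)$. Replacing $|s-t|$ by $\max(|s-t|,h')$ in~\eqref{eq:phi} has no effect if $h=0$. If $h\ge1$, Claim~\ref{claim:cluster} shows that it lowers the sum by at most $6L$. Hence
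\[
\Phi(D)\le6L+\sum_{s\in T_t}\log\frac{2u}{\max(|s-t|,h')}.
\]

If $t\ge u$, each summand is at most $\log(16m_0)$, and $\Phi(D)=O(L)$. Suppose that $t<u$. Then every $s\in T_t$ is at most $3n/4$. We have $|s-t|\ge s/2$ when $s\ge2t$, and $h'\ge s/(16m_0)$ when $s<2t$. Each summand is thus at most $\log(n/s)+O(1)$. In both cases,
\begin{equation}\label{eq:residual}
\Phi(D)\le O(L)+\sum_{s\in T:\ s\le3n/4}\log\frac ns.
\end{equation}

The terms with $s\ge n/2$ contribute $O(L)$ by Claim~\ref{claim:count}. Group the others according to the integer $j\ge0$ with $2^j<\log(n/s)\le2^{j+1}$. A nonempty group contributes $O(L)$, by Claim~\ref{claim:low} with $W=n2^{-2^j}$. Since $s\ge\frac12$, there are $O(\log\log(4n))$ such groups. This proves that $\Phi(D)=O(L\log\log(4n))$.

Finally, suppose that there is no sign change strictly between $n^{1-\eps}$ and $\eps n$. We may assume that $n$ is large in terms of $\eps$. In~\eqref{eq:residual}, the terms with $s\ge\eps n$ contribute $O(L\log(1/\eps))$ by Claim~\ref{claim:count}. The terms with $s\le W=n^{1-\eps}$ are each at most $\log(2n)\le\eps^{-1}\log(2n/W)$, so they contribute $O(L/\eps)$ by Claim~\ref{claim:low}.
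\end{proof}

Corollary~\ref{cor:margin} follows from~\eqref{eq:margin} and the bound $\Phi(D)=O(L\log\log(4n))$, because $L\le\log(2d)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The two bounds.} Up to a global sign, $M_D$ is the sign matrix of $\prod_{s\in T}(\sum_ix_iy_i-s)$. Expanding the product in multilinear monomials gives $\sr(M_D)\le\sum_{j\le k}\binom nj\le(en/k)^k$.

For the lower bound, let $J=\lceil\log(4n/k)\rceil$. At most $k/4+1/2\le3k/4$ sign changes satisfy $n-s\le n/2^J$. The others lie in the $J$ intervals $[n-n/2^j,\ n-n/2^{j+1}]$ with $0\le j<J$. Each of these contains $O(L)$ sign changes by Claim~\ref{claim:count}. Hence $k=O(JL)$, and $J=O(\log(2n/k))$.

\emph{The upper bound is attained.} Take $T=\{\frac12,\frac32,\dots,k-\frac12\}$ and apply Claim~\ref{claim:low} with $W=\min(k,3n/4)$.

\emph{The lower bound is attained.} If $k>n/16$, the trivial protocol of cost $O(n)$ suffices. Otherwise, put
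\[
J=\lfloor\log(n/k)\rfloor-2\ge2,\qquad k'=\lceil k/J\rceil.
\]
For $0\le j<J$, the open interval $B_j=(n-n/2^j,\ n-n/2^{j+1})$ has length $\ell_j=n/2^{j+1}\ge4k'$. In each $B_j$, place at most $k'$ sign changes in an arithmetic progression of step $\lfloor\ell_j/(2k')\rfloor\ge\ell_j/(4k')$, using $k$ sign changes in total.

For any $t$, the set $T_t$ meets at most three of the intervals $B_j$, and each interval that it meets satisfies $n-t<4\ell_j$. Within such an interval, the nearest sign change on either side of $t$ contributes at most $\log(4n)$ to~\eqref{eq:phi}. The remaining ones on that side contribute at most
\[
\sum_{i=1}^{k'}\log\frac{8\ell_j}{i\,\ell_j/(4k')}\le k'\log(32e).
\]
So $\Phi(D)=O(k'+\log n)$, and Theorem~\ref{thm:instance} gives $U(D)=O(k'+\log n)$. Since $k\ge\log^2n$ and $J=\Theta(\log(2n/k))$, this is $O(k/\log(2n/k))$.
\end{proof}

\section{Predicates of Matrix Rank}

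Fix a nontrivial additive character $\chi$ of $\F_q$, and write $\langle Y,Z\rangle=\sum_{i,j}Y_{ij}Z_{ij}$. In this section $N=n$ and $\xi_t=q^{-t}$. Let $\kappa_\ell(t)$ be the average of $\chi(\langle Y,Z\rangle)$ over matrices $Y$ of rank $\ell$ and $Z$ of rank $t$. The average is unchanged if either matrix is held fixed, because invertible row and column operations act transitively on the matrices of each rank.

The functions $\kappa_\ell$ are the normalized $q$-Krawtchouk polynomials of Delsarte~\cite{Del78}. We derive the expansion that we need and use it to bound their divided differences.

\begin{lemma}\label{lem:qkraw}
For all $0\le\ell\le n$ and $1\le r\le n$, we have $|\kappa_\ell|_r\le324$.
\end{lemma}

\begin{proof}
Fix $Z$ of rank $t$, and let $V\subseteq\F_q^n$ be a subspace of dimension $j$. The sum of $\chi(\langle Y,Z\rangle)$ over all $Y$ whose rows lie in $V$ equals $q^{nj}$ if $V\subseteq\ker Z$, and is zero otherwise. A uniformly random $V$ lies in $\ker Z$ with probability $\pi_j(\xi_t)$, where
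\[
\pi_j(X)=\prod_{i=0}^{j-1}\frac{X-q^{i-n}}{1-q^{i-n}}.
\]
Each subspace of dimension $\ell$ is the row space of exactly $\prod_{i<\ell}(q^n-q^i)$ matrices. M\"obius inversion on the lattice of subspaces, followed by averaging over the row space, gives $\kappa_\ell(t)=P_\ell(\xi_t)$ with
\[
P_\ell(X)=\frac1{\prod_{i<\ell}(q^n-q^i)}\sum_{j=0}^\ell(-1)^{\ell-j}q^{\binom{\ell-j}2}\qbinom\ell j\,q^{nj}\,\pi_j(X).
\]

Let $K=\prod_{i\ge1}(1+2^{-i})/(1-2^{-i})<9$. The coefficients of each $\pi_j$ have absolute sum at most $K$. By the $q$-binomial theorem,
\[
\sum_{j=0}^\ell q^{\binom{\ell-j}2}\qbinom\ell j\,q^{nj}=\prod_{i<\ell}(q^n+q^i).
\]
Hence the coefficients of $P_\ell$ have absolute sum at most $K^2<81$.

By Claim~\ref{claim:dd}, each divided difference of $\xi_t^{\,p}$ is a sum of distinct monomials of one fixed degree in $1,q^{-1},q^{-2},\dots$. Deleting the first variable sends these to distinct monomials in the other variables. The sum is therefore at most $\prod_{i\ge1}(1-q^{-i})^{-1}<4$, and $|\kappa_\ell|_r\le4\cdot81$.
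\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Write $T=T(D)$ and $\Gamma=\Gamma(D)$.

\emph{Lower bound.} Let $b$ be the distribution of the rank of a uniformly random $n\times n$ matrix. Take $\lambda$ from Theorem~\ref{thm:witness}, and define $\phi(Z)=\lambda(\rk Z)/b(\rk Z)$. By~\eqref{eq:smooth}, the matrix $\Psi=[\phi(A+B)]_{A,B}$ satisfies the hypothesis of Theorem~\ref{thm:forster} for $R_D$. Its singular values are
\[
q^{n^2}\,\big|\E_Z\,\phi(Z)\chi(\langle Y,Z\rangle)\big|=q^{n^2}\Big|\sum_t\lambda(t)\kappa_{\rk Y}(t)\Big|,\qquad Y\in\F_q^{n\times n}.
\]
Thus~\eqref{eq:corr} and Lemma~\ref{lem:qkraw} give
\[
\frac1{\sr(R_D)}\le324\cdot\E_{t\sim b}\prod_{s\in T}|\xi_t-\xi_{s^{(t)}}|.
\]

Fix $t=n-j$. If $s<t$, the factor indexed by $s$ is at most $q^{-(s-1/2)}$. If $s>t$, it is at most $q^{-t}=q^{-(s-1/2)}q^{s-1/2-t}$, and the exponents $s-\frac12-t$ are distinct elements of $\{0,\dots,j-1\}$. The product is therefore at most $q^{-\Gamma+j(j-1)/2}$. A union bound over the possible kernels gives $b(n-j)\le\qbinom nj\,q^{-nj}\le4q^{-j^2}$. Consequently,
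\[
\frac1{\sr(R_D)}\le324\cdot4\,q^{-\Gamma}\sum_{j\ge0}2^{-j(j+1)/2}\le2592\,q^{-\Gamma}.
\]

\emph{Upper bound.} For uniformly random $u,v\in\F_q^n$,
\[
g(A,B):=q^{-\rk(A+B)}=\Pr_v[(A+B)v=0]=\E_{u,v}\,\chi(u^{\top}Av)\,\chi(u^{\top}Bv).
\]
This expresses the real number $g(A,B)$ as an inner product of two complex unit vectors, and hence of two real unit vectors. For $s\in T$, let $\theta_s$ be the midpoint of $q^{-(s-1/2)}$ and $q^{-(s+1/2)}$, so that $|g-\theta_s|\ge q^{-(s+1/2)}/2$. Up to a global sign, $R_D$ is the sign matrix of $\prod_{s\in T}(g-\theta_s)$. By Claim~\ref{claim:tensor} it has margin $4^{-k}q^{-\Gamma-k}$, and Theorem~\ref{thm:jl} gives the stated bound.

The last assertion follows from Theorem~\ref{thm:ps} and the inequality $k\le\Gamma+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:witness}}\label{s:proof}

We begin with the sparse witnesses. For $t\in\{0,\dots,N\}$, let
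\[
I_t=\{t\}\cup\{s^{(t)}:s\in T(D)\},
\]
and define
\[
\phi_t(i)=\begin{cases}\prod_{j\in I_t\setminus\{i\}}(\xi_i-\xi_j)^{-1}&\text{if }i\in I_t,\\ 0&\text{otherwise.}\end{cases}
\]
Then $\sum_i\phi_t(i)g(i)=g[I_t]$ for every function $g$. The next claim shows that $\phi_t$ has the sign pattern of $D$, up to a global sign.

\begin{claim}\label{claim:alternate}
We have $|I_t|=r+1$, and there is $\sigma_t\in\bits$ such that $\sigma_t\phi_t(i)D(i)\ge0$ for all $i$.
\end{claim}

\begin{proof}
Let $s_1<s_2<\cdots$ be the sign changes above $t$. The corresponding elements of $I_t$ satisfy $t<s_1+\frac12<s_2+\frac12<\cdots$, and exactly one sign change lies between any two consecutive terms of this sequence. The same holds below $t$. Hence $I_t$ has $r+1$ elements, and $D$ alternates in sign along them.

Since $\xi$ is strictly monotone, moving from one element of $I_t$ to the next changes the number of negative factors in $\phi_t$ by exactly one. So $\phi_t$ alternates in sign as well.
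\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
Define
\[
\lambda=\sum_{t=0}^Nb(t)\cdot\frac{\sigma_t\phi_t}{|\phi_t(t)|}.
\]
\begin{itemize}
\item By Claim~\ref{claim:alternate}, every summand agrees in sign with $D$ wherever it is nonzero. The summand indexed by $t$ takes the value $b(t)D(t)$ at $t$. This proves~\eqref{eq:smooth}.
\item For every $g$, the triangle inequality gives
\[
\Big|\sum_i\lambda(i)g(i)\Big|\le\sum_tb(t)\frac{|g[I_t]|}{|\phi_t(t)|}\le|g|_r\sum_tb(t)\prod_{s\in T(D)}|\xi_t-\xi_{s^{(t)}}|.
\]
This proves~\eqref{eq:corr}.\qedhere
\end{itemize}
\end{proof}

\section{Conclusion}

The unbounded-error complexity of a symmetric function with $k$ sign changes is within a factor of $O(\log(2n/k))$ of $k$ in either direction, and for $k\ge\log^2n$ neither factor can be improved. For predicates of matrix rank, the complexity is governed by the sum of the ranks at which the predicate changes sign.

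The main question left open is whether $U(D)=\Omega(\Phi(D))$ for every $D$. By~\eqref{eq:residual}, the only possible exceptions have sign changes in many of the ranges $[n2^{-2^{j+1}},n2^{-2^j}]$. Our proof charges for the most expensive of these ranges, whereas $\Phi(D)$ can charge for all of them. It would also be interesting to determine when the additive $O(\log n)$ terms are needed, and to find the exact constant in the exponent in Theorem~\ref{thm:rank}.

\appendix

\section{Other Related Work}

Razborov~\cite{Raz03} determined the bounded-error quantum communication complexity of symmetric functions up to a logarithmic factor. Hatami and Qian~\cite{HQ17} and Ada, Fawzi and Kulkarni~\cite{AFK17} proved analogues of~\eqref{eq:sherstov} for symmetric XOR functions, also with polylogarithmic gaps. Sums of locally anchored witnesses appear in the sign-rank lower bounds for $\mathrm{AC}^0$ of Razborov and Sherstov~\cite{RS10} and Sherstov and Wu~\cite{SW19}. Recent work on sign-rank includes a dimension-free upper bound for $k$-Hamming distance~\cite{GHIS25}, topological lower bounds~\cite{FHV26}, and the failure of closure under intersection~\cite{BJ26}.

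For matrix rank, Sun and Wang~\cite{SW12} showed that testing singularity over a prime field $\F_p$ requires $\Omega(n^2\log p)$ bits of bounded-error communication. Sherstov and Storozhenko~\cite{SS24} determined the bounded-error complexity of approximating rank over finite fields. Both works use Fourier analysis of functions of the rank. Their lower bounds do not apply to unbounded error.

\section{Divided Differences}\label{app:dd}

We recall the proof of Claim~\ref{claim:dd}. For the first part, let $I$ have least element $a$ and greatest element $c$. If $I$ consists of consecutive integers, then $g[I]=\Delta^rg(a)/r!$. Otherwise, choose an integer $y\notin I$ with $a<y<c$, and put $I'=I\setminus\{a,c\}$. The defining recursion for divided differences gives
\[
(c-a)\,g[I]=g[I'\cup\{c\}]-g[I'\cup\{a\}]=(y-a)\,g[I'\cup\{a,y\}]+(c-y)\,g[I'\cup\{y,c\}].
\]
So $g[I]$ is a convex combination of two divided differences of the same order on sets of smaller diameter. Induction on the diameter completes the proof.

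For the second part, partial fractions give the following identity of formal power series in $z$:
\[
\sum_{i\in I}\frac1{(1-\xi_iz)\prod_{j\in I\setminus\{i\}}(\xi_i-\xi_j)}=\frac{z^r}{\prod_{i\in I}(1-\xi_iz)}.
\]
Comparing the coefficients of $z^p$ proves the claim.

\end{document}
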